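\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Gradient estimate for $f$-harmonic functions]{A maximum principle
proof of the Munteanu--Wang gradient estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimate of Munteanu and Wang for
positive $f$-harmonic functions on a complete smooth metric measure space
with nonnegative Bakry-\'{E}mery Ricci curvature and $f$ of linear growth.
It consists of the Laplacian comparison and two applications of the maximum
principle. Volume comparison, Poincar\'{e} and Sobolev inequalities, and
Moser iteration are not used. The proof yields a local estimate, and shows
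that the constant in the global estimate does not depend on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$ and
let $f$ be a smooth function on $M$. The smooth metric measure space
$(M,g,e^{-f}dv)$ carries the $f$-Laplacian and the Bakry-\'{E}mery Ricci
tensor \cite{BE},
\begin{equation*}
\Delta_f:=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,
\qquad Ric_f:=Ric+Hess(f).
\end{equation*}
The two are linked by the Bochner formula
\begin{equation}\label{Bochner}
\tfrac12\Delta_f|\nabla v|^2=|Hess(v)|^2
+\langle\nabla v,\nabla\Delta_f v\rangle+Ric_f(\nabla v,\nabla v).
\end{equation}
Solutions of $\Delta_fu=0$ are called $f$-harmonic. One says that $f$ has
linear growth if, for a fixed $o\in M$ and some constants $\alpha,\beta\ge0$,
\begin{equation}\label{growth}
|f|(x)\le\alpha\,d(o,x)+\beta\quad\text{for all }x\in M.
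\end{equation}
The infimum $a$ of the admissible $\alpha$ is the linear growth rate of $f$.
Gradient steady Ricci solitons are the motivating examples of spaces with
$Ric_f\ge0$ and $f$ of linear growth.

Our purpose is to give an elementary proof of the following theorem. It is
due to Munteanu and Wang \cite[Theorem 1.1]{MW}, who obtained it with a
constant depending on $n$.

\begin{theorem}\label{Main}
Let $(M,g,e^{-f}dv)$ be complete and noncompact, with $Ric_f\ge0$ and with
$f$ of linear growth rate $a$. Every positive $f$-harmonic function $u$ on
$M$ satisfies
\begin{equation*}
|\nabla\log u|\le Ca,
\end{equation*}
where $C$ is an absolute constant. In particular, $u$ is constant when $f$
grows sublinearly.
\end{theorem}

We deduce it from a local estimate of Cheng--Yau type \cite{CY}, namely
\begin{equation}\label{localintro}
|\nabla\log u|(p)\le\frac{C}{R}\Big(n+\osc_{B_p(3R)}f\Big),
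\end{equation}
where $\osc=\sup-\inf$. Both estimates are optimal up to the value of $C$.

\begin{example}
On $\mathbb{R}^n$ take $f=ax_1$ and $u=e^{ax_1}$, as in \cite{B}. Then
$|\nabla\log u|=a$, and the oscillation of $f$ on $B_p(3R)$ is $6aR$. If
instead $f=0$ and $u$ is a Poisson kernel of $B_p(3R)$, then
$|\nabla\log u|(p)=n/(3R)$.
\end{example}

For constant $f$, Theorem \ref{Main} is Yau's Liouville theorem \cite{Y}. His
method extends to the finite dimensional Bakry-\'{E}mery tensors \cite{Li},
but under $Ric_f\ge0$ it produces terms in $\nabla f$, which
(\ref{growth}) does not control. Brighton \cite{B}, following a suggestion of
Z.~Lu, applied the Bochner formula to a power of $u$ and bounded $|\nabla u|$
in terms of $\sup u$. The difficulty in Theorem \ref{Main} is to remove this
supremum. In \cite{MW} this is done by proving that $u$ grows at most
exponentially. That proof passes through volume comparison, an isoperimetric
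inequality, Neumann Poincar\'{e} and Sobolev inequalities, Moser iteration
and an $L^1$ growth estimate, and the dependence on $f$ has to be followed at
each stage. The sequel \cite{MW2}, on negative lower bounds for $Ric_f$, also
rests on Poincar\'{e} and Sobolev inequalities. We know of no earlier proof
of Theorem \ref{Main} that avoids them.

Here that whole chain is replaced by one explicit barrier. The Laplacian
comparison gives $d\,\Delta_fd\le N$ for distance functions $d$, where
$N=n+1+2\osc f$. We use this same number as the exponent and study
$v=u^{1/N}$. With this choice the Bochner formula gains a factor $N-1$, which
pays for the cut-off function. It follows that $v\ge v(y)/2$ on a ball of
controlled radius about the point $y$ where the localized gradient of $v$ is
largest. Since $d^{-N}$ is $f$-subharmonic, this lower bound can be carried
back to $p$. For $v$ the loss is a single power of the radius, and the
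cut-off absorbs it.

Several ingredients are borrowed. Lemma \ref{Lap} is the comparison theorem
of \cite{FLZ,WW} combined with Calabi's treatment of the cut locus \cite{C}.
Proposition \ref{Max} is the computation of \cite{B}, in the form given in
\cite{MW}, with a different exponent and cut-off. Working at the maximum of a
function weighted by a power of the distance to the boundary is familiar from
the Krylov--Safonov theory \cite{KS}. The closest precedent for the use of
the barrier is the work of Luiro, Parviainen and Saksman
\cite[Section 4]{LPS}. They derive the Harnack inequality for the
$p$-Laplacian in $\mathbb{R}^n$ by iterating an oscillation estimate and a
comparison with the fundamental solution. The logarithm of their constant is
quadratic in the exponent of the barrier, whereas we need an estimate linear
in $N$. More recently, Sun, Wang and Zhang \cite{SWZ} passed from gradient
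bounds for powers of a solution to the Cheng--Yau estimate under a Ricci
lower bound, using a weak Harnack inequality proved by Moser iteration. Our
contribution is to match the power of $u$ to the exponent of the barrier.
This closes the estimate in one step and gives the linear dependence on $N$.

Section \ref{Comp} contains the Laplacian comparison and the barrier. Section
\ref{Harm} contains the proofs of (\ref{localintro}) and Theorem \ref{Main}.
We assume only (\ref{Bochner}) and basic facts about geodesics.

\section{Comparison estimates}\label{Comp}

In this section we work at unit scale. Fix $p\in M$, suppose that
$Ric_f\ge0$ on $B_p(3)$, and set
\begin{equation}\label{N}
N:=n+1+2\osc_{B_p(3)}f\ \ge\ 2.
\end{equation}
The first lemma states the inequality $d\,\Delta_fd\le N$ in a form that
remains valid on the cut locus.

\begin{lemma}\label{Lap}
Let $y\in B_p(1)$ and $0<d(y,z)<2$. There is a smooth function $s$ near $z$
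with $s\ge d(y,\cdot)$ and $|\nabla s|=1$, such that
\begin{equation*}
s(z)=d(y,z)\quad\text{and}\quad(s\,\Delta_fs)(z)\le N.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lap}]
Put $\varepsilon:=d(y,z)/N$ and $L:=(N-1)\varepsilon$. Let
$\gamma:[-\varepsilon,L]\to B_p(3)$ be a unit speed minimizing geodesic from
$y$ to $z$, and define
\begin{equation*}
s:=\varepsilon+d(\gamma(0),\cdot).
\end{equation*}
Then $s\ge d(y,\cdot)$, with equality at $z$. For $0<t\le L$ the geodesic
from $\gamma(t)$ to $\gamma(0)$ keeps minimizing past $\gamma(0)$, so these
two points are not cut points of each other. Hence $s$ is smooth, with
$|\nabla s|=1$, near $\gamma((0,L])$.

Write $m(t):=\Delta_fs(\gamma(t))$ and $f(t):=f(\gamma(t))$, so that
$\Delta s=m+f'$ along $\gamma$. By (\ref{Bochner}),
$m'\le-|Hess(s)|^2\le-(m+f')^2/n$. Therefore
\begin{equation*}
(t^2m)'\le2t(m+f')-\frac{t^2(m+f')^2}{n}-2tf'\le n-2tf'.
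\end{equation*}
Since $t^2m\to0$ as $t\to0$, integration gives
\begin{equation*}
L^2m(L)\le nL+2\int_0^L\big(f(t)-f(L)\big)\,dt\le(N-1)L.
\end{equation*}
Thus $\Delta_fs(z)\le1/\varepsilon=N/s(z)$.
\end{proof}

The second lemma carries a lower bound on a small ball back to $p$.

\begin{lemma}\label{Barrier}
Let $u>0$ be $f$-harmonic on $B_p(3)$. For $y\in B_p(1)$ and $0<\delta<1$,
\begin{equation*}
u(p)\ge\frac34\,\delta^N\min_{\overline{B_y(\delta)}}u.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Barrier}]
Write $d:=d(y,\cdot)$ and $\mu:=\delta^N\min_{\overline{B_y(\delta)}}u>0$.
We may assume $d(p)>\delta$, as the claim is otherwise trivial. On the
compact set $\{\delta\le d\le2\}\subset B_p(3)$ consider
\begin{equation*}
w:=u-\mu\,(d^{-N}-2^{-N}).
\end{equation*}
This function is positive where $d=\delta$ or $d=2$. If it were negative
somewhere, it would have a minimum at a point $z$ with $\delta<d(z)<2$. With
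$s$ from Lemma \ref{Lap}, the function $u-\mu s^{-N}$ would also have a local
minimum at $z$. But at $z$,
\begin{equation*}
\Delta_f(u-\mu s^{-N})=-\mu Ns^{-N-2}\,(N+1-s\,\Delta_fs)<0,
\end{equation*}
which is impossible. So $w(p)\ge0$. As $d(p)<1$ and $N\ge2$, we get
$u(p)\ge\mu(1-2^{-N})\ge\frac34\mu$.
\end{proof}

\section{Positive $f$-harmonic functions}\label{Harm}

In this section we prove (\ref{localintro}) in the following explicit form
and then deduce Theorem \ref{Main}. The constant has not been optimized.

\begin{theorem}\label{Local}
Let $(M,g,e^{-f}dv)$ be complete, with $Ric_f\ge0$ on $B_p(3R)$. If $u>0$ is
$f$-harmonic on $B_p(3R)$, then
\begin{equation*}
|\nabla\log u|(p)\le\frac{1000}{R}\Big(n+1+2\osc_{B_p(3R)}f\Big).
\end{equation*}
\end{theorem}

Replacing $g$ by $R^{-2}g$ changes neither the tensor $Ric_f$ nor the class
of $f$-harmonic functions, so we may take $R=1$. With $N$ as in (\ref{N}),
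set
\begin{equation*}
v:=u^{1/N},\qquad r:=d(p,\cdot),\qquad\eta:=1-r^2.
\end{equation*}
We may assume $\nabla v(p)\ne0$. Then $\eta^2|\nabla v|$ has a positive
maximum over $\overline{B_p(1)}$, attained at some point $y\in B_p(1)$. We
first estimate the gradient at that point.

\begin{proposition}\label{Max}
At the point $y$ we have $\eta|\nabla v|\le12\,v$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Max}]
Let $\sigma:=|\nabla v|^2$. The equation $\Delta_f(v^N)=0$ reads
$\Delta_fv=-(N-1)\sigma/v$. Dropping the Hessian and curvature terms in
(\ref{Bochner}), we obtain
\begin{equation}\label{sigma}
\frac12\Delta_f\sigma\ge(N-1)\Big(\frac{\sigma^2}{v^2}
-\frac{\langle\nabla v,\nabla\sigma\rangle}{v}\Big).
\end{equation}

If $y\ne p$, then within this proof we replace $r$ near $y$ by the smooth
function that Lemma \ref{Lap} provides for the distance from $p$. This does
not increase $\eta$ and does not change $\eta(y)>0$, so $y$ is still a local
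maximum point of $\eta^4\sigma$. If $y=p$, then $\eta$ is already smooth near
$y$ and $\Delta_f\eta(y)=-2n$. In both cases, at $y$,
\begin{equation*}
|\nabla\eta|=2r\le2\quad\text{and}\quad\Delta_f\eta\ge-2(N+1).
\end{equation*}
A constant multiple of $\eta^{-4}$ touches $\sigma$ from above at $y$. Hence,
at $y$,
\begin{equation*}
|\nabla\sigma|=\frac{4\sigma|\nabla\eta|}{\eta}\le\frac{8\sigma}{\eta}
\end{equation*}
and, since $N\ge2$,
\begin{align*}
\frac{\eta^2}{\sigma}\,\Delta_f\sigma
&\le20|\nabla\eta|^2-4\eta\,\Delta_f\eta\\
&\le80r^2+8(N+1)(1-r^2)\le80(N-1).
\end{align*}
Multiply (\ref{sigma}) by $\eta^2/((N-1)\sigma)$ and insert these two bounds.
The value $T$ of $\eta|\nabla v|/v$ at $y$ then satisfies $40\ge T^2-8T$, so
$T\le12$.
\end{proof}

It remains to compare $v(y)$ with $v(p)$.

\begin{proof}[Proof of Theorem \ref{Local}]
Let $\rho:=\eta(y)\in(0,1]$. By the choice of $y$ and Proposition \ref{Max},
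\begin{equation}\label{grad}
\eta^2|\nabla v|\le12\rho\,v(y)\quad\text{on }B_p(1).
\end{equation}
Take $\delta:=\rho/30$. Since $\rho\le2(1-r(y))$, the ball
$\overline{B_y(\delta)}$ lies in $B_p(1)$. On this ball
$\eta\ge\rho-2\delta=\frac{14}{15}\rho$, so (\ref{grad}) gives
\begin{equation*}
|\nabla v|\le12\Big(\frac{15}{14}\Big)^2\frac{v(y)}{\rho}
\le\frac{15\,v(y)}{\rho}=\frac{v(y)}{2\delta}.
\end{equation*}
Integrating along minimizing geodesics from $y$, we find $v\ge v(y)/2$ on
$\overline{B_y(\delta)}$. Now apply Lemma \ref{Barrier} and take $N$-th
roots:
\begin{equation*}
v(p)\ge\Big(\frac34\Big)^{1/N}\delta\,\frac{v(y)}{2}\ge\frac{\rho\,v(y)}{80}.
\end{equation*}
Since $\eta(p)=1$, this and (\ref{grad}) yield $|\nabla v|(p)\le960\,v(p)$.
In terms of $u$, this says $|\nabla\log u|(p)\le960N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $p\in M$ be arbitrary and let $\alpha,\beta$ satisfy (\ref{growth}). Then
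\begin{equation*}
\osc_{B_p(3R)}f\le6\alpha R+2\alpha\,d(o,p)+2\beta.
\end{equation*}
Letting $R\to\infty$ in Theorem \ref{Local} gives
$|\nabla\log u|(p)\le12000\,\alpha$. Taking the infimum over $\alpha$ proves
the estimate with $C=12000$. If $f$ grows sublinearly, then $a=0$ and $u$ is
constant.
\end{proof}

\end{document}
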